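\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bbm,enumerate}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{\ket{#1}\bra{#2}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Db}{\mathcal D_\beta}
\newcommand{\Qm}{Q_{\max}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\startproof}{\textit{Proof. }}
\newcommand{\qedendproof}{\hfill\ensuremath{\blacksquare}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Attacks and Optimal Cloning in Quantum Key Distribution:\\
a Classification without Symmetry Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum key distribution protocols for which the optimal collective attack is an optimal cloner. The protocols use arbitrary orthonormal bases with arbitrary weights in any finite dimension $d$, followed by basis sifting and an estimate of the average error rate $Q$. No symmetry is assumed. We prove that attack and cloner agree at every error rate in exactly three cases: projective 2-designs, two equally weighted mutually unbiased bases (MUBs), and qubit protocols with the second moment of the BB84 protocol. We solve both optimization problems exactly for a class that contains every equally weighted set of $m$ MUBs. For $2<m<d+1$ the two solutions agree at precisely one error rate. For protocols outside this class we obtain the leading term of the key rate at small $Q$. Under a condition that holds, for instance, whenever there is an irreducible symmetry group, the optimal cloner then overestimates the key rate by an amount of order $Q\log(1/Q)$.
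\end{abstract}

\maketitle

\section{Introduction}

In quantum key distribution (QKD), Alice and Bob obtain a secret key from non-orthogonal signals sent through a channel that an eavesdropper, Eve, controls. The error rate that they observe limits what Eve can have learned. The asymptotic key rate against collective attacks is found by minimizing an entropic expression over all attacks that produce this error rate \cite{devetak,kraus}. A minimizer is called an optimal attack.

A natural candidate is an optimal asymmetric cloner. Eve passes one copy of each signal on to Bob, and makes her own copy as faithful as the error rate permits. Such attacks were used in Ref.~\cite{cerf02} to assess protocols with mutually unbiased bases (MUBs). A cloner, however, optimizes a fidelity rather than an entropy. If it is not an optimal attack, the key rate calculated from it is too high.

Ferenczi and L\"utkenhaus \cite{fl} compared the two problems for protocols with a symmetry group. They showed that strong covariance \cite{chiribella} of the cloner is necessary for agreement, but does not decide it. For eigenbases of generalized Pauli operators in prime dimension $d$, they proved agreement for $2$ and $d+1$ MUBs. For $d$ MUBs they found disagreement numerically, up to $d=13$. The question of which protocols have a cloner as their optimal attack was left open.

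Each of the two problems has been solved in further cases. Key rates for $2$ and $d+1$ MUBs appear in Ref.~\cite{sheridan}, and for three Pauli bases in Ref.~\cite{bradler}. Coles, Metodiev and L\"utkenhaus \cite{coles} treated intermediate numbers of MUBs numerically. Wyderka \emph{et al.} \cite{wyderka} obtained the rate for $m$ Pauli bases, with one error rate per basis, by reduction to Bell-diagonal states. For $3<m<d+1$ their result requires a prime dimension. On the cloning side, Xiong \emph{et al.} \cite{xiong} optimized Cerf's family of cloners \cite{cerf00} for $m$ Pauli bases in prime dimension, and compared the result numerically with individual attacks. \'Cwikli\'nski and Studzi\'nski \cite{cwiklinski} solved asymmetric cloning on orbits of the orthogonal group. These analytical results all rely on a group. To our knowledge, no criterion for the agreement of the two problems has been given.

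Here we give such a criterion for all protocols whose signals form complete bases. The role of the group is taken by the spectrum of one operator, whose expectation value is Bob's fidelity. We find that the positive examples of Ref.~\cite{fl} are essentially the only ones. Attack and cloner agree at all error rates if and only if the signals form a 2-design, two equally weighted MUBs, or a qubit ensemble with the second moment of BB84. We also obtain the exact key rate and the optimal cloner for any equally weighted set of MUBs in any dimension, whether or not it comes from Pauli operators.

Sections \ref{key_sec} and \ref{cloner_sec} define the two optimization problems, and section \ref{prop_sec} collects the tools. In section \ref{tight_sec} we solve both problems for a class of protocols that we call tight. Section \ref{nontight_sec} deals with all other protocols. The classification follows in section \ref{connection_sec}, examples in section \ref{examples_sec}, and conclusions in section \ref{conclusion_sec}. The longer proofs are in the appendices.

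\section{Protocols and key rate}\label{key_sec}

A protocol is a finite set of orthonormal bases $\mathcal B_\beta$ of $\mathbb C^d$ with weights $p_\beta>0$ that sum to one. We write $e_{\beta k}$, $k=1,\dots,d$, for the projectors onto the vectors of $\mathcal B_\beta$. Bases with the same projectors are identified, and there are at least two different bases. Among the signals that survive sifting, $\beta$ has probability $p_\beta$ and $k$ is uniform. Ref.~\cite{fl} studies such protocols with equal weights and a symmetry group. All logarithms are natural.

In the source-replacement picture, Alice prepares $\ket\Phi=d^{-1/2}\sum_i\ket{ii}$ and measures $\{e_{\beta k}^T\}_k$, while Bob measures $\{e_{\beta k}\}_k$. Their outcomes are $X$ and $Y$. We put $\Phi=\ketbra\Phi\Phi$. An attack is a state $\rho$ on $AB$ with $\rho_A=\one/d$, of which Eve holds a purification. Its average error rate is $Q=1-\tr\rho W$, where
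\begin{equation}
W=\sum_\beta p_\beta P_\beta,\qquad P_\beta=\sum_k e_{\beta k}^T\otimes e_{\beta k}.
\end{equation}
Let $\mathbf\Gamma_Q$ be the set of attacks with error rate $Q$. We consider $0<Q<\Qm:=1-1/d$. Then $\mathbf\Gamma_Q$ contains a mixture $\iota_Q$ of $\Phi$ and $\one/d^2$, which has full rank.

Alice's measurement acts as the dephasing map $\Db(Z)=\sum_k(e^T_{\beta k}\otimes\one)Z(e^T_{\beta k}\otimes\one)$. With one-way direct reconciliation, the key rate $I(X:Y)-\chi(X:E)$ in basis $\beta$ is \cite{devetak,coles}
\begin{align}
r_\beta(\rho)&=S(\Db\rho)-S(\rho)-H_\beta(X|Y)\nonumber\\
&=D(\rho\|\Db\rho)-H_\beta(X|Y),\label{rbeta}
\end{align}
where $D$ is the relative entropy. As in Ref.~\cite{fl}, we set
\begin{equation}
r(\rho)=\sum_\beta p_\beta r_\beta(\rho),\qquad \rmin(Q)=\min_{\rho\in\mathbf\Gamma_Q}r(\rho),
\end{equation}
without truncating negative values. Every minimizer is an optimal attack.

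\section{Quantum cloners}\label{cloner_sec}

A cloner is a channel from the signal to two $d$-dimensional systems $B$ and $C$. We represent it by its Choi state $\sigma$ on $ABC$, which satisfies $\sigma_A=\one/d$. The average fidelities of the copies are
\begin{equation}
F_B=\tr\sigma W_{AB},\qquad F_C=\tr\sigma W_{AC}.
\end{equation}
A cloner is optimal at error rate $Q$ if it maximizes $F_C$ subject to $F_B=1-Q$. When Eve keeps $C$ and all ancillas, she holds a purification of $\sigma_{AB}$. Purifications are unique up to an isometry on her side, so the identification made in Ref.~\cite{fl} takes the following form.

\begin{definition}
The optimal attack is an optimal cloner at error rate $Q$ if $r(\sigma_{AB})=\rmin(Q)$ for at least one cloner $\sigma$ that is optimal at $Q$.
\end{definition}

Our negative results therefore apply to every optimal cloner, covariant or not.

\section{Properties of the fidelity operator and the key rate}\label{prop_sec}

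We identify a $d\times d$ matrix $Z$ with the vector $\ket Z=(\one\otimes Z)\ket\Phi$. Then $\langle Z|Z'\rangle=\tr(Z^\dagger Z')/d$ and $(L^T\otimes L')\ket Z=\ket{L'ZL}$. The operator $P_\beta$ projects onto the algebra $\mathfrak a_\beta$ of matrices that are diagonal in $\mathcal B_\beta$. For any orthonormal Hermitian basis $\{L\}$ of $\mathfrak a_\beta$, it also equals $d^{-1}\sum_LL^T\otimes L$.

Consequently $W$ has an orthonormal eigenbasis of Hermitian matrices $L_0=\one,L_1,\dots,L_{d^2-1}$, with eigenvalues $w_0=1$ and $w_j\in[0,1]$, and
\begin{equation}
W=\sum_{j\ge0}w_j\ketbra{L_j}{L_j}=\frac1d\sum_{j\ge0}w_jL_j^T\otimes L_j.\label{W}
\end{equation}
From now on, sums over $j$ start at $j=1$ unless indicated. Applying (\ref{W}) to $\ket\Phi$ gives
\begin{equation}
\sum_jw_jL_j^2=(d-1)\one,\qquad\sum_jw_j=d-1.\label{sumrule}
\end{equation}
The range of $W$ is the span of the signal projectors. Its eigenspace with eigenvalue $1$ is $\bigcap_\beta\mathfrak a_\beta$, the set of matrices that commute with all signals.

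\begin{definition}
Let $w=\max_{j\ge1}w_j$. A protocol is irreducible if $w<1$. It is tight if it is irreducible and $w_j\in\{0,w\}$ for all $j\geq1$. For a tight protocol we put $m=1/w$ and $g=m-1$.
\end{definition}

For MUBs, the traceless parts of the $\mathfrak a_\beta$ are orthogonal, and they are eigenspaces of $W$ with eigenvalues $p_\beta$. Any $m$ equally weighted MUBs thus form a tight protocol with parameter $m$.

The next lemma replaces symmetrization. It is a tangent bound on the key rate in the spirit of Ref.~\cite{winick}, with the remainder kept.

\begin{lemma}\label{tangent}\textbf{(Lower bound).}
Let $\omega>0$ be a state with $\Db\omega=xP_\beta+y(\one-P_\beta)$. Then every state $\rho$ satisfies
\begin{equation}
r_\beta(\rho)\ge\log d+\tr\rho\log\omega+\Delta_\beta,
\end{equation}
where $\Delta_\beta=D(\rho\|\omega)-D(\Db\rho\|\Db\omega)\ge0$. Moreover, $r_\beta(\omega)=\log d-S(\omega)$.
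\end{lemma}

\startproof
The sign of $\Delta_\beta$ is the data-processing inequality. Since $\Db$ fixes $\log\Db\omega$, we have
\[
S(\Db\rho)-S(\rho)=\Delta_\beta+\tr\rho\log\omega-\tr\rho\log\Db\omega .
\]
Put $q(k|l)=xd$ for $k=l$ and $q(k|l)=yd$ otherwise. This is a conditional probability distribution. If $p(k,l)$ is the distribution of $(X,Y)$, then
\begin{align*}
H_\beta(X|Y)&\le-\sum_{k,l}p(k,l)\log q(k|l)\\
&=-\tr\rho\log\Db\omega-\log d,
\end{align*}
with equality for $\rho=\omega$. Subtracting proves the claims.
\qedendproof

\section{Tight protocols}\label{tight_sec}

For a tight protocol, let $\Pi_1$ and $\Pi_2$ project onto the eigenspaces of $W$ with eigenvalues $w$ and $0$. By (\ref{sumrule}), their ranks are $m(d-1)$ and $(d-1)(d-g)$. We write
\begin{equation}
M(a,b,c)=a\Phi+b\Pi_1+c\Pi_2 .
\end{equation}

\begin{lemma}\label{dephase}
The operator $M=M(a,b,c)$ commutes with every $P_\beta$, and both of its partial traces are proportional to $\one$. It satisfies $\Db M=xP_\beta+y(\one-P_\beta)$, with
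\begin{equation}
x=\frac{a+(d-1)b}{d},\qquad y=\frac{gb+(d-g)c}{d}.\label{xy}
\end{equation}
\end{lemma}

\startproof
By linearity it suffices to consider $\one$, $\Phi$ and $W$. Commutation follows from $\Phi\le P_\beta\le\Phi+\Pi_1$, and the partial traces are immediate. Next, $\Db\one=\one$ and $\Db\Phi=P_\beta/d$. Finally, $e_{\beta k}-\one/d$ lies in the range of $\Pi_1$, so (\ref{W}) gives
\[
\Db W=\sum_ke_{\beta k}^T\otimes\Big[we_{\beta k}+\frac{1-w}{d}\one\Big].
\]
All three results agree with (\ref{xy}).
\qedendproof

\begin{lemma}\label{extreme}
A tight protocol has $2\le m\le d+1$. A protocol is tight with $m=d+1$ if and only if its signals form a weighted projective 2-design. It is tight with $m=2$ if and only if it consists of two MUBs of equal weight, or $d=2$ and the Bloch axes $\vec n_\beta$ of its bases give a matrix $\sum_\beta p_\beta\vec n_\beta\vec n_\beta^T$ with eigenvalues $(\frac12,\frac12,0)$.
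\end{lemma}

The proof is in appendix \ref{extreme_app}.

\subsection{Optimal attack}

\begin{theorem}\label{attack}\textbf{(Key rate).}
For a tight protocol and $0<z<1$, let $\omega_z=M(1,z^g,z^m)/N$, where $N=1+(d-1)[mz^g+(d-g)z^m]$. The error rate of $\omega_z$,
\begin{equation}
Q=\frac{d-1}{N}\,[gz^g+(d-g)z^m],\label{Qz}
\end{equation}
increases strictly with $z$ from $0$ to $\Qm$. The state $\omega_z$ is an optimal attack, and
\begin{equation}
\rmin(Q)=\log d-\log N+mQ\log z.\label{rtight}
\end{equation}
Every optimal attack at this $Q$ has the form $\omega_z^{1/2}(\one\otimes T)\omega_z^{1/2}$.
\end{theorem}

\startproof
We have $\log\omega_z=m(\one-W)\log z-\log N$. Hence $dQ/d\log z$ is $m$ times the variance of $W$ in $\omega_z$, which is positive. Also, $\tr\rho\log\omega_z$ is the same for all $\rho\in\mathbf\Gamma_Q$. Lemmas \ref{tangent} and \ref{dephase} now give $r_\beta(\rho)\ge r_\beta(\omega_z)=\log d-S(\omega_z)$ for every $\beta$, which proves (\ref{rtight}).

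An optimal $\rho$ must have $\Delta_\beta=0$ for all $\beta$. By Petz's theorem \cite{petz}, equality in the data-processing inequality for $\Db$ and $\omega>0$ implies
\[
\omega^{-1/2}\rho\,\omega^{-1/2}=\Db\big[(\Db\omega)^{-1/2}(\Db\rho)(\Db\omega)^{-1/2}\big].
\]
With $\omega=\omega_z$, the left side therefore commutes with all $e_{\beta k}^T\otimes\one$. By irreducibility it equals $\one\otimes T$ for some $T$.
\qedendproof

The bound holds for each $\beta$ separately. Thus (\ref{rtight}) is also the exact rate when the key is taken from a single basis.

\subsection{Optimal cloner}

For $0<\xi<1$, define $b\in(0,1)$ by
\begin{equation}
\frac1b+d-2-(d-1)b=g\Big[\frac g\xi+d-2g-(d-g)\xi\Big].\label{bxi}
\end{equation}
Each side decreases strictly from $\infty$ to $0$ as its variable runs through $(0,1)$. So $b$ is unique, and it increases continuously with $\xi$ from $0$ to $1$.

\begin{theorem}\label{cloner}\textbf{(Cloning trade-off).}
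For a tight protocol, let $M=M(1,b,b\xi)$, with $x,y$ as in (\ref{xy}). Then
\begin{equation}
\sigma=\frac{d}{\tr M^2}\,M_{AB}(\Phi_{AC}\otimes\one_B)M_{AB}\label{sigma}
\end{equation}
is an optimal cloner, with $\sigma_{AB}=M^2/\tr M^2$ and
\begin{align}
Q&=(d-1)b^2[g+(d-g)\xi^2]/\tr M^2,\\
F_C&=d\,[x^2+(d-1)y^2]/\tr M^2.\label{FC}
\end{align}
Every $Q\in(0,\Qm)$ arises in this way. Every optimal cloner at this $Q$ has an $AB$ marginal of the form $M(\one\otimes T)M$.
\end{theorem}

The proof is in appendix \ref{cloner_app}. The form (\ref{sigma}) is Cerf's \cite{cerf00}. For Pauli bases in prime dimension, the three amplitudes and (\ref{FC}) were found in Ref.~\cite{xiong}. The theorem proves optimality among all channels for every tight protocol.

\subsection{Comparison}

\begin{theorem}\label{compare}
For a tight protocol with $m=2$ or $m=d+1$, the optimal attack is an optimal cloner at every $Q\in(0,\Qm)$. For $2<m<d+1$, this is the case at exactly one $Q\in(0,\Qm)$.
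\end{theorem}

\startproof
If $m=d+1$, then $\Pi_2=0$, and both $\omega_z$ and $\sigma_{AB}$ equal $\iota_Q$. Now let $m<d+1$.

Since $\tr_A\Phi$, $\tr_A\Pi_1$ and $\tr_A\Pi_2$ are proportional to $\one$, the weights of a state $M(\one\otimes T)M$ on these three projectors do not depend on $T$. By theorems \ref{attack} and \ref{cloner}, agreement at $Q$ therefore requires $M^2\propto\omega_z$. This condition is also sufficient. With $\sqrt z=e^{-t}$, it says that $\xi=e^{-t}$ and $b=e^{-gt}$. By (\ref{bxi}), it holds exactly when $h(t)=0$, where
\begin{align*}
h(t)={}&e^{gt}-g^2e^t+d-2-g(d-2g)\\
&+g(d-g)e^{-t}-(d-1)e^{-gt}.
\end{align*}

For $g=1$, $h$ vanishes identically. For $1<g<d$, it is a nonzero combination of five different exponentials. By Rolle's theorem it has at most four real zeros, counted with multiplicity. We find
\[
h(0)=h'(0)=0,\qquad h''(0)=-dg(g-1)<0,
\]
and $h(t)\to+\infty$ as $t\to\infty$. The number of positive zeros is thus odd and at most two, so it is one. The map $t\mapsto Q$ is a bijection from $(0,\infty)$ onto $(0,\Qm)$, and the claim follows.
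\qedendproof

The cloner (\ref{sigma}) has the purification $M_{AB}\ket\Phi_{AC}\ket\Phi_{BC'}$, up to normalization. This is strong covariant under every symmetry of the protocol. For $2<m<d+1$, the necessary condition of Ref.~\cite{fl} thus holds at all error rates, while agreement holds at only one.

\section{Protocols that are not tight}\label{nontight_sec}

At small $Q$, the optimal attack concentrates on the error operators $L_j$ with $w_j=w$. The optimal cloner typically uses all $L_j$ with $w_j>0$. We now make this difference precise. Constants in error terms depend only on the protocol.

\subsection{Optimal attack at small error rates}

\begin{theorem}\label{lownoise}\textbf{(Leading term).}
For every irreducible protocol, as $Q\to0$,
\begin{equation}
\rmin(Q)=\log d-\frac{Q\log(1/Q)}{1-w}+O(Q).
\end{equation}
With $\rho_{jj}=\bra{L_j}\rho\ket{L_j}$, every $\rho\in\mathbf\Gamma_Q$ satisfies
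\begin{equation}
r(\rho)-\rmin\ge\frac{\log(1/Q)}{1-w}\sum_j(w-w_j)\rho_{jj}-O(Q).\label{gap}
\end{equation}
\end{theorem}

\startproof
Lemma \ref{tangent} with $\omega\propto\Phi+Q(\one-\Phi)$ gives
\begin{equation}
r(\rho)\ge\log d-\log(1/Q)\sum_j\rho_{jj}-(d^2-1)Q.\label{iso}
\end{equation}
Moreover, $(1-w)\sum_j\rho_{jj}=Q-\sum_j(w-w_j)\rho_{jj}$. Both claims follow once we find an attack with $r\le\log d-Q\log(1/Q)/(1-w)+O(Q)$.

Choose $L=L_j$ with $w_j=w$, and take the channel with Kraus operators $\cos(tL)$ and $\sin(tL)$. Its error rate is $(1-w)t^2+O(t^4)$, which takes every sufficiently small positive value. Its Choi state $\rho$ has rank two. The Gram matrix of the Kraus operators shows that the smaller eigenvalue is $t^2+O(t^4)$. Hence $S(\rho)=Q\log(1/Q)/(1-w)+O(Q)$. Finally, $H_\beta(X|Y)\ge S(\Db\rho)-S(\rho_B)$ by data processing, so (\ref{rbeta}) gives $r(\rho)\le\log d-S(\rho)$.
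\qedendproof

\subsection{Optimal cloner at small error rates}

For an irreducible protocol and a state $\tau$ on $\mathbb C^d$, define
\begin{align}
f_j&=\frac{w_j}{1-w_j},& \tilde L_j&=L_j-\tr(\tau L_j)\one,\nonumber\\
V_j(\tau)&=\tr\tau\tilde L_j^2,& J(\tau)&=\sum_jw_jf_jV_j(\tau).
\end{align}
Let $J_*>0$ be the maximum of $J$.

\begin{lemma}\label{weak}
Let $\sigma$ be an optimal cloner at error rate $Q$, with $\tau=\sigma_C$ and $\theta=\sqrt{Q/J_*}$. As $Q\to0$, uniformly in $\sigma$,
\begin{align}
&J(\tau)=J_*+O(\theta),\label{weak1}\\
&\bra{L_j}\sigma_{AB}\ket{L_j}=\theta^2f_j^2V_j(\tau)+o(\theta^2)\quad(j\ge1),\label{weak2}\\
&\sigma_{AC}=\frac\one d\otimes\tau+\frac\theta d\sum_jf_jL_j^T\otimes\{\tilde L_j,\tau\}+o(\theta).\label{weak3}
\end{align}
\end{lemma}

The proof is in appendix \ref{weak_app}.

For an irreducible protocol that is not tight, the set $\mathcal I=\{j:0<w_j<w\}$ is nonempty. The cloner can avoid the corresponding errors only in the following situation.

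\begin{definition}
An irreducible protocol that is not tight is called exceptional if some maximizer $\tau$ of $J$ has $V_j(\tau)=0$ for all $j\in\mathcal I$.
\end{definition}

In particular, the $L_j$ with $j\in\mathcal I$ must then have a common eigenvector.

\begin{lemma}\label{singular}
In an exceptional protocol, every maximizer of $J$ is singular. A protocol is not exceptional if it is invariant under an irreducible unitary group, if $d=2$, or if its bases are mutually unbiased.
\end{lemma}

\startproof
Put $\mu_j=\tr\tau L_j$ and $\Omega=\sum_jw_jf_jL_j^2$. Then $J(\tau)=\tr\tau\Omega-\sum_jw_jf_j\mu_j^2$. By strict concavity, all maximizers have the same $\mu_j$ whenever $w_j>0$. By (\ref{sumrule}), they then have the same value of $\sum_jw_jV_j=d-1-\sum_jw_j\mu_j^2$. With $f=w/(1-w)$, they also have the same value of
\[
f\sum_jw_jV_j-J=\sum_{j\in\mathcal I}w_j(f-f_j)V_j .
\]
In an exceptional protocol this value is zero. Every maximizer then satisfies $\tilde L_j\tau=0$ for $j\in\mathcal I$, and so is singular.

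In the three listed cases $\Omega\propto\one$. This follows, respectively, from Schur's lemma, from $L_j^2=\one$, and from $\sum_LL^2=d\one$ for an orthonormal Hermitian basis of $\mathfrak a_\beta$. The invertible state $\one/d$ is therefore a maximizer.
\qedendproof

\subsection{Comparison}

\begin{theorem}\label{nontight}
Consider a protocol that is not tight.
\begin{enumerate}[(a)]
\item If it is irreducible and not exceptional, there are $c,Q_0>0$ such that every optimal cloner with $0<Q<Q_0$ satisfies
\begin{equation}
r(\sigma_{AB})\ge\rmin(Q)+c\,Q\log(1/Q).
\end{equation}
\item If it is exceptional, no optimal cloner is an optimal attack when $Q<\Qm$ is sufficiently close to $\Qm$.
\item If it is not irreducible, no optimal cloner is an optimal attack when $Q>0$ is sufficiently small.
\end{enumerate}
\end{theorem}

\startproof
For (a), the continuous function $R(\tau)=\sum_{j\in\mathcal I}(w-w_j)f_j^2V_j(\tau)$ is positive on the compact set of maximizers of $J$. By (\ref{weak1}), $R(\sigma_C)$ is bounded below by a positive constant for small $Q$. By (\ref{weak2}), the sum in (\ref{gap}) equals $QR(\sigma_C)/J_*+o(Q)$ for $\rho=\sigma_{AB}$. This proves (a). Parts (b) and (c) are proved in appendices \ref{exc_app} and \ref{red_app}.
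\qedendproof

\section{Connection between optimal cloners and optimal attacks}\label{connection_sec}

We can now state the main result.

\begin{theorem}\label{main}\textbf{(Classification).}
The optimal attack is an optimal cloner at every $Q\in(0,\Qm)$ if and only if one of the following holds.
\begin{enumerate}[(I)]
\item The signals form a weighted projective 2-design.
\item The protocol consists of two MUBs of equal weight.
\item $d=2$, and $\sum_\beta p_\beta\vec n_\beta\vec n_\beta^T$ has the eigenvalues $(\frac12,\frac12,0)$, as for BB84.
\end{enumerate}
For every other protocol there is an open interval of error rates on which all optimal cloners give a key rate strictly above $\rmin$. Unless the protocol is exceptional, this interval can be taken to be $(0,Q_0)$ for some $Q_0>0$.
\end{theorem}

\startproof
By lemma \ref{extreme}, cases (I)--(III) are exactly the tight protocols with $m\in\{2,d+1\}$. Theorem \ref{compare} covers all tight protocols, and theorem \ref{nontight} covers all others.
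\qedendproof

By lemma \ref{singular}, the last statement applies to all protocols with an irreducible symmetry group, which includes every example in Ref.~\cite{fl}. For such protocols, agreement along one sequence $Q\to0$ already forces (I), (II) or (III), and hence agreement everywhere.

\section{Examples}\label{examples_sec}

\subsection{Mutually unbiased bases}

Theorems \ref{attack} and \ref{cloner} apply to any $m$ equally weighted MUBs. The key rate and the cloning trade-off depend only on $d$ and $m$, even though different sets of $m$ MUBs need not be unitarily equivalent. This extends the known formulas for equal error rates \cite{fl,sheridan,bradler,wyderka} to all sets of MUBs.

Taking $m=d\ge3$ proves the disagreement seen numerically in Ref.~\cite{fl}, in every dimension in which $d$ MUBs exist. It also shows that the disagreement vanishes at one error rate. For $m=3\le d$ this point has a closed form. With $u=e^t$, the function in theorem \ref{compare} factorizes as
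\[
u^2h=(u-1)^2(u^2-2u-d+1).
\]
Agreement therefore occurs at $z=(1+\sqrt d)^{-2}$. For three MUBs of a qutrit, (\ref{Qz}) gives $Q\approx0.069$.

Tight protocols need not be unbiased. The six contexts of the Mermin square define bases of $\mathbb C^4$ in which each of nine Pauli operators is diagonal twice. With equal weights, this is a tight protocol with $m=3$.

\subsection{Qubit protocols}

For qubits, the $w_j$ are the eigenvalues of $\sum_\beta p_\beta\vec n_\beta\vec n_\beta^T$. The optimal attack is an optimal cloner at small $Q$ only for the spectra $(\frac13,\frac13,\frac13)$ and $(\frac12,\frac12,0)$.

The cuboid protocol of Ref.~\cite{fl} has the axes $(\pm\sin\vartheta,\cos\vartheta,0)$ and $(0,\cos\vartheta,\pm\sin\vartheta)$, where $\sin\vartheta\ne0$. Its spectrum is $(\cos^2\vartheta,\frac12\sin^2\vartheta,\frac12\sin^2\vartheta)$. Agreement holds for $\cos^2\vartheta\in\{0,\frac13\}$, and fails at small $Q$ for all other angles.

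Unequal weights also destroy the agreement. Take the BB84 bases with weights $\frac23$ and $\frac13$. By theorem \ref{lownoise}, the optimal attack lowers the key rate by $3\,Q\log(1/Q)$ to leading order. By (\ref{iso}) and (\ref{weak2}), an optimal cloner lowers it by at most $\frac{17}{6}\,Q\log(1/Q)$ to the same order. Table \ref{summary} collects the results.

\begin{table}
\caption{\label{summary}Error rates in $(0,\Qm)$ at which the optimal attack is an optimal cloner. Weights are equal in the rows for $2$ and $m$ MUBs.}
\begin{ruledtabular}
\begin{tabular}{lcl}
Protocol & $m$ & Agreement\\ \hline
2-designs & $d+1$ & all $Q$\\
2 MUBs & $2$ & all $Q$\\
Qubits of type (III) & $2$ & all $Q$\\
$m$ MUBs, $2<m<d+1$ & $m$ & exactly one $Q$\\
MUBs, unequal weights & -- & no small $Q$\\
Other qubit protocols & -- & no small $Q$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}\label{conclusion_sec}

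We have classified the protocols with basis sifting and an averaged error rate whose optimal collective attack is an optimal cloner at all error rates. The answer depends only on the spectrum of $W$. On traceless matrices, $W$ must have a single nonzero eigenvalue, equal to $1/2$ or $1/(d+1)$. Any other single value $1/m<1$ still makes both problems exactly solvable, but the solutions then meet at only one error rate.

Two points remain open. For exceptional protocols, the disagreement that we prove lies near $\Qm$, where no key can be extracted, and we have not shown that it persists at small $Q$. For protocols that are not tight, we have not determined whether agreement can occur at intermediate error rates.

\appendix

\section{Proof of lemma \ref{extreme}}\label{extreme_app}

The rank of $\Pi_2$ is nonnegative, so $m\le d+1$. Equality means $W=(\one+d\Phi)/(d+1)$. After a partial transposition, this says that $\sum_{\beta,k}(p_\beta/d)\,e_{\beta k}\otimes e_{\beta k}$ is the normalized projector onto the symmetric subspace. That is the definition of a weighted 2-design \cite{roy}.

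The projector $\Lambda=\Phi+\Pi_1-P_\beta$ has rank $g(d-1)$, where $g>0$. By lemma \ref{dephase}, $\Db\Lambda=(g/d)(\one-P_\beta)$, which has rank $d(d-1)$. Since $\Db\Lambda$ is a sum of $d$ operators of rank at most $g(d-1)$, we obtain $g\ge1$, that is, $m\ge2$.

Now let $m=2$ and fix $\beta$. Then $P'=2W-P_\beta=\Phi+\Lambda$ projects onto a $d$-dimensional space $\mathfrak a'$ of matrices. This space contains $\one$ and is closed under adjoints. Choose the $L_j$ adapted to $\mathfrak a_\beta$ and $\mathfrak a'$. Then (\ref{W}) gives $P'=d^{-1}\sum_LL^T\otimes L$, summed over an orthonormal Hermitian basis of $\mathfrak a'$. Thus $\sum_LLZL=dZ$ for $Z\in\mathfrak a'$, and in particular $\sum_LL^2=d\one$. For Hermitian $Z\in\mathfrak a'$,
\[
\sum_L\|[L,Z]\|_2^2=2\sum_L\tr(Z^2L^2-ZLZL)=0 .
\]
So $\mathfrak a'$ is commutative. Having dimension $d$, it is the diagonal algebra of some basis $\mathcal B'$. The traceless parts of $\mathfrak a_\beta$ and $\mathfrak a'$ are orthogonal, which means
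\begin{equation}
\tr(ZZ')=\tr Z\,\tr Z'/d\qquad(Z\in\mathfrak a_\beta,\ Z'\in\mathfrak a').\label{unbiased}
\end{equation}
Hence $\mathcal B'$ is unbiased to $\mathcal B_\beta$.

Let $d\ge3$. Every signal projector lies in the range of $W$. It can therefore be written as $e=\one/d+a+a'$, with traceless Hermitian $a\in\mathfrak a_\beta$ and $a'\in\mathfrak a'$. By (\ref{unbiased}), $\{a,a'\}$ is orthogonal to both algebras. All other terms in the equation $e^2=e$ lie in $\mathfrak a_\beta+\mathfrak a'$, so $\{a,a'\}=0$. Since $\mathfrak a_\beta\cap\mathfrak a'=\mathbb C\one$, the remaining terms give $a^2-(1-2/d)a\propto\one$.

The matrix $a'$ commutes with $a^2$, and hence with $a$, because $d\neq2$. It also anticommutes with $a$, so $aa'=0$. Now (\ref{unbiased}) gives $\tr(a^2)\tr(a'^2)=0$. Every signal thus belongs to $\mathcal B_\beta$ or to $\mathcal B'$, and these are the only bases of the protocol. Their weights are eigenvalues of $W$, so both equal $1/2$.

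For $d=2$, the restriction of $P_\beta$ to the span of the Pauli matrices is $\vec n_\beta\vec n_\beta^T$. This gives the stated condition. The converse statements follow directly from the spectra.
\qedendproof

\section{Proof of theorem \ref{cloner}}\label{cloner_app}

The state (\ref{sigma}) has $\sigma_{AB}=M^2/\tr M^2$, so $\sigma_A=\one/d$ by lemma \ref{dephase}. The formula for $Q$ follows. It is continuous in $\xi$, with limits $0$ and $\Qm$.

Write $\hat P_\beta$ for $P_\beta$ acting on $AC$. Every operator $Z$ on $AB$ satisfies
\begin{equation}
\hat P_\beta Z\hat P_\beta=\Db(Z)\hat P_\beta=\hat P_\beta\Db(Z).\label{PZP}
\end{equation}
Since $\hat P_\beta\Phi_{AC}=\Phi_{AC}$, this gives $\tr\sigma\hat P_\beta=\tr(\Db M)^2/\tr M^2$, which is (\ref{FC}).

To prove optimality, we use an operator version of the Collatz--Wielandt bound. By lemma \ref{dephase}, $M$ and $\Db M$ commute, so
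\[
G_\beta=(\Db M)M^{-1}
\]
is positive definite. The operator $\Db M$ commutes with Alice's projectors, and therefore $\Db(G_\beta^{-1})=\one$. By (\ref{PZP}), $G_\beta^{-1/2}\hat P_\beta G_\beta^{-1/2}$ is a projector. Hence
\begin{equation}
G_\beta-\hat P_\beta\ge0,\label{opineq}
\end{equation}
with kernel $G_\beta^{-1}\ran\hat P_\beta$. Since $\Db M$ commutes with $\hat P_\beta$, this kernel equals $M\ran\hat P_\beta$.

The average $\sum_\beta p_\beta G_\beta=[y+(x-y)W]M^{-1}$ is a function of $W$. At the eigenvalues $1$, $w$ and $0$, this function takes the values
\[
x,\qquad\frac{x+gy}{mb},\qquad\frac{y}{b\xi}.
\]
Equation (\ref{bxi}) states precisely that the second value is $w$ times the first plus $1-w$ times the third. Thus $\sum_\beta p_\beta G_\beta=\lambda\one-sW$, with $\lambda=y/(b\xi)$ and $s=\lambda-x$. Averaging (\ref{opineq}) yields
\begin{equation}
\lambda\one-sW_{AB}-W_{AC}\ge0 .
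\end{equation}
The kernel is $M\bigcap_\beta\ran\hat P_\beta$, which equals $M\ran(\Phi_{AC}\otimes\one_B)$ by irreducibility.

Every cloner with error rate $Q$ therefore has $F_C\le\lambda-s(1-Q)$, with equality exactly when it is supported on this kernel. The cloner (\ref{sigma}) attains the bound. Any other optimal cloner has the form $M(\Phi_{AC}\otimes T'_B)M$, with marginal $M(\one\otimes T'/d)M$.
\qedendproof

\section{Proof of lemma \ref{weak}}\label{weak_app}

We first consider any cloner with error rate $Q$, and put $\tau=\sigma_C$. Write a purification as $\sum_{j\ge0}\ket{L_j}_{AB}\ket{u_j}_{CC'}$. Then
\[
Q=\sum_j(1-w_j)\|u_j\|^2 .
\]
So $\|u_j\|=O(\theta)$ for $j\ge1$, and $\tr_{C'}\ketbra{u_0}{u_0}=\tau+O(\theta^2)$.

For $j\ge1$, let $K_j=\tr_A[(L_j^T\otimes\one)\sigma_{AC}]$. Then
\begin{equation}
\sigma_{AC}=\frac\one d\otimes\tau+\frac1d\sum_jL_j^T\otimes K_j,\label{expand}
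\end{equation}
and $\tr K_j=0$ because $\sigma_A=\one/d$. Using $(L_j^T\otimes\one)\ket{L_i}=\ket{L_iL_j}$, we find
\begin{equation}
K_j=\tr_{C'}\big(\ketbra{u_j}{u_0}+\ketbra{u_0}{u_j}\big)+O(\theta^2).\label{Kj}
\end{equation}
By (\ref{W}), $F_C=1/d+d^{-1}\sum_jw_j\tr\tilde L_jK_j$. Therefore
\begin{equation}
F_C=\frac1d+\frac2d\,\Sigma+O(\theta^2),\quad
\Sigma=\sum_jw_j\,\mathrm{Re}\bra{u_j}\tilde L_j\ket{u_0}.\label{FCweak}
\end{equation}

Next we construct a trial cloner. Let $\ket u_{CC'}$ purify a maximizer $\tau_*$ of $J$, and put $\ket{v_j}=f_j(L_j-\tr\tau_*L_j)\ket u$. These vectors are orthogonal to $\ket u$. Apply the unitary
\[
\exp\Big[t\sum_jL_j\otimes\big(\ketbra{v_j}{u}-\ketbra{u}{v_j}\big)\Big]
\]
to the signal and to $\ket u$. This gives $u_0=u+O(t^2)$ and $u_j=tv_j+O(t^2)$. Hence $Q=t^2J_*+O(t^3)$ and $\Sigma=tJ_*+O(t^2)$. Every small $Q$ is reached, with $t=\theta+O(\theta^2)$. By (\ref{FCweak}), an optimal cloner must have $\Sigma\ge\theta J_*-O(\theta^2)$.

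For an optimal cloner we now complete the square:
\begin{align*}
0&\le\sum_j(1-w_j)\|u_j-\theta f_j\tilde L_ju_0\|^2\\
&=Q-2\theta\Sigma+\theta^2J(\tau)+O(\theta^4)\\
&\le\theta^2[J(\tau)-J_*]+O(\theta^3).
\end{align*}
Since $J(\tau)\le J_*$, this proves (\ref{weak1}) and gives $u_j=\theta f_j\tilde L_ju_0+O(\theta^{3/2})$. Taking norms yields (\ref{weak2}). Inserting the same expression into (\ref{expand}) and (\ref{Kj}) yields (\ref{weak3}).
\qedendproof

\section{Proof of theorem \ref{nontight}(b)}\label{exc_app}

Suppose that there are optimal cloners $\sigma_n$, with error rates $Q_n\uparrow\Qm$, whose $AB$ marginals $\rho_n$ are optimal attacks.

We first exchange the two copies. The pairs $(F_B,F_C)=(1,1/d)$ and $(1/d,1)$ are attainable, and mixing them shows that $\sigma_n$ has $F_C\ge1/d+Q_n$. So $Q'_n=1-F_C$ tends to zero. It is positive, because $F_C=1$ forces the $AC$ marginal to be $\Phi$, and hence $F_B=1/d$.

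No cloner has the same $F_C$ as $\sigma_n$ and a larger $F_B$. Otherwise we could mix it with $(1/d,1)$ to restore $F_B$ and increase $F_C$, contradicting the optimality of $\sigma_n$. After exchanging $B$ and $C$, the cloner $\sigma_n$ is therefore optimal at error rate $Q_n'$.

Apply lemma \ref{weak} with $\theta_n=\sqrt{Q_n'/J_*}$. Along a subsequence, $\tau_n=(\rho_n)_B$ converges to a maximizer $\tau$ of $J$, and
\begin{align}
\rho_n&=\frac\one d\otimes\tau_n+\theta_n\delta+o(\theta_n),\label{rhon}\\
\delta&=\frac1d\sum_jf_jL_j^T\otimes\{\tilde L_j,\tau\}.\nonumber
\end{align}
In particular, $\Qm-Q_n=O(\theta_n)$. By lemma \ref{tangent},
\[
r(\iota_{Q_n})=\log d-S(\iota_{Q_n})=-\log d+O(\theta_n^2).
\]
Since $r(\rho_n)\le r(\iota_{Q_n})$ and $H_\beta(X|Y)\le\log d$, equation (\ref{rbeta}) implies
\begin{equation}
D(\rho_n\|\Db\rho_n)=O(\theta_n^2)\quad\text{for every }\beta.\label{Dbound}
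\end{equation}

We show that (\ref{Dbound}) fails. By lemma \ref{singular}, the support projector $\Lambda$ of $\tau$ differs from $\one$. Put $\Lambda^\perp=\one-\Lambda$ and $Z_\beta=\delta-\Db\delta$. The map $\Db$ acts on the first tensor factor as an orthogonal projection, whose average over $\beta$ multiplies $L_j^T$ by $w_j$. Hence
\begin{align*}
&\sum_\beta p_\beta\|(\one\otimes\Lambda^\perp)Z_\beta(\one\otimes\Lambda)\|_2^2\\
&\qquad=\frac1d\sum_j(1-w_j)f_j^2\,\|\Lambda^\perp L_j\tau\|_2^2 .
\end{align*}
The right side is positive. Otherwise $\Lambda$ would commute with all $L_j$ with $w_j>0$, and hence with all signals. Fix a $\beta$ for which the block on the left is nonzero.

For $\eta>0$, joint convexity and homogeneity of the relative entropy give
\[
D(\rho_n\|\Db\rho_n)\ge D(\rho_n+\eta\one\,\|\,\Db\rho_n+\eta\one).
\]
By (\ref{rhon}), the two arguments on the right differ by $\theta_nZ_\beta+o(\theta_n)$, and both converge to $(\one/d)\otimes\tau+\eta\one>0$. Let $\gamma_i$ be the eigenvalues of this limit. Expanding to second order in its eigenbasis, we obtain
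\[
\liminf_n\frac{D(\rho_n\|\Db\rho_n)}{\theta_n^2}\ge
\frac12\sum_{i,l}|(Z_\beta)_{il}|^2\,\frac{\log\gamma_i-\log\gamma_l}{\gamma_i-\gamma_l},
\]
where the quotient means $1/\gamma_i$ if $\gamma_i=\gamma_l$. All terms are nonnegative. In the nonzero block, $\gamma_i=\eta$ while $\gamma_l$ stays bounded away from zero as $\eta\to0$. The right side therefore diverges in this limit, which contradicts (\ref{Dbound}).
\qedendproof

\section{Proof of theorem \ref{nontight}(c)}\label{red_app}

Let $\Lambda\ne0,\one$ be a projector that commutes with all signals. Each signal then lies in one of the two blocks $\ran\Lambda$ and $\ker\Lambda$. Call it a crossing if Alice's and Bob's outcomes lie in different blocks. We show that optimal attacks produce crossings, while optimal cloners at small $Q$ do not.

Let $\rho\in\mathbf\Gamma_Q$ have no crossings, and put $\rho_\epsilon=(1-\epsilon)\rho+\epsilon\iota_Q\in\mathbf\Gamma_Q$. Let $X'$ be the block of $X$, so that
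\[
H_\beta(X|Y)=H_\beta(X'|Y)+H_\beta(X|X'Y).
\]
In passing from $\rho$ to $\rho_\epsilon$, the last term decreases by at most $O(\epsilon)$, by concavity. The term $D(\rho\|\Db\rho)$ increases by at most $O(\epsilon)$, by convexity. The term $H_\beta(X'|Y)$ is zero for $\rho$. Take an outcome of Bob that has positive probability under $\rho$. Under $\rho_\epsilon$, a crossing has conditional probability of exact order $\epsilon$ given this outcome, because $\iota_Q$ has full rank. So $H_\beta(X'|Y)$ increases by at least a positive multiple of $\epsilon\log(1/\epsilon)$. Thus $r(\rho_\epsilon)<r(\rho)$ for small $\epsilon$, and $\rho$ is not optimal.

Now let $F(Q)$ be the largest $F_C$ at error rate $Q$. This function is concave, and $F(\Qm)=1$. By compactness there is a least $Q_1$ with $F(Q_1)=1$. Two different bases contain distinct non-orthogonal states, so $Q_1>0$ by the no-cloning theorem \cite{wootters}. Concavity then makes $F$ strictly increasing on $[0,Q_1]$.

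Suppose that an optimal cloner with $Q<Q_1$ has crossings. Measure the block of the input before cloning, and the block of Bob's copy afterwards. If they differ, replace Bob's copy by the maximally mixed state on the block of the input. The first measurement does not disturb any signal, and the second commutes with all signal projectors. The new cloner therefore has the same $F_C$ and a strictly smaller error rate. This contradicts the strict increase of $F$.
\qedendproof

\end{document}
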